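\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\title{Lines on surfaces with a star via osculating scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex surface of degree $d\ge5$ in $\PP^3$ that is smooth
along a plane section made of $d$ concurrent lines contains at most
$d(7d-12)$ lines. Exactly two surfaces attain this bound: the octahedral
sextic with $180$ lines and the icosahedral surface of degree~$12$ with $864$
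lines.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

The aim of this paper is to bound the number of lines on a large class of
complex surfaces of arbitrary degree, with singular points allowed.

Let $X\subset\PP^3$ be a surface of degree~$d$, and let $N(X)$ be the number
of lines on~$X$. A \emph{star} of~$X$ is a plane section that consists of $d$
concurrent lines, called its \emph{rays}, and contains no singular point
of~$X$. Put
\begin{equation}\label{eq.platonic}
\varphi_6:=xy^5-x^5y,\qquad \varphi_{12}:=xy^{11}+11x^6y^6-x^{11}y .
\end{equation}

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Let $X\subset\PP^3(\CC)$ be a surface of degree $d\ge5$ that has a star. Then
\[
N(X)\le d(7d-12).
\]
If $d\ne6,12$, then $N(X)\le7d^2-16d+8$.
\end{theorem}

\begin{theorem}[see \S\ref{proof.equality}]\label{th.equality}
In Theorem~\ref{th.main}, one has $N(X)=d(7d-12)$ if and only if $d=6$
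or~$12$ and $X$ is projectively equivalent to the surface
$\varphi_d(x,y)=\varphi_d(z,w)$. These two surfaces have $180$ and $864$
lines, respectively.
\end{theorem}

Nothing is assumed about the lines themselves, about the flecnodal divisor, or
about the singularities of~$X$ away from the star. The numbers $180$ and $864$
were known to be maximal among the surfaces $\varphi(x,y)=\psi(z,w)$,
see~\cite{BS}. Those surfaces depend on about $2d$ parameters, whereas
surfaces with a star depend on about $d^3/6$. The general bound of~\cite{BR}
for smooth surfaces gives $234$ and $1242$ in these two degrees.

The roles of $6$ and $12$ have a simple explanation. The rays of a star are
the roots of a binary form~$\varphi$. The rays that can meet unusually many
lines are zeros of the fourth transvectant $(\varphi,\varphi)_4$, and this
covariant vanishes identically only for the forms~\eqref{eq.platonic}. For a
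general~$\varphi$, we get much smaller bounds.

\begin{addendum}[see \S\ref{proof.add}]\label{add.generic}
Let $d\ge5$, and let $\varphi(x,y)$ be a square free form of degree~$d$ that
has no common root with $(\varphi,\varphi)_4$.
\begin{enumerate}
\item If $\{z=\varphi=0\}$ is a star of~$X$, then $N(X)\le5d^2-6d$.
\item If $X$ is given by $\varphi(x,y)+zw^{d-1}+z^3F=0$, where $F$ is any
form of degree $d-3$, then $N(X)\le3d^2$. This is sharp for each~$d$, as the
Fermat surface is of this type.
\end{enumerate}
\end{addendum}

These results fall short of a solution of the general problem. The method says
nothing about surfaces without a star, and it does not decide whether the
$3d^2$ lines of the Fermat surface can be exceeded in infinitely many degrees.

\subsection{Contents of the paper}
In \S\ref{S.prelim} we fix coordinates and collect the necessary facts on
binary forms. The main tool is developed in \S\ref{S.scroll}: we bound the
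number of lines that meet a given line in terms of the order of contact of~$X$
with a certain scroll. In \S\ref{S.rays} we apply this bound to the rays of a
star and control the sum of their orders of contact by transvectants. The two
exceptional forms are studied in \S\ref{S.platonic}, and the principal results
are proved in \S\ref{S.proofs}. No machine computation is used.

\subsection{History of the problem}
A smooth quartic has at most $64$ lines (Segre~\cite{Segre},
Rams--Sch\"utt~\cite{RS}), and the large configurations are classified
in~\cite{DIS}. Degtyarev and Rams~\cite{DR} found the sharp bound $52$ for
$K3$-quartics with a singular point. They also showed that a $K3$-quartic with
at least $49$ lines has a plane section made of lines.

Much less is known for $d\ge5$. Bauer and Rams~\cite{BR} proved the bound
$11d^2-30d+18$ for smooth surfaces. For quintics the maximum is at least $85$
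by~\cite{YZ} and at most $127$ by~\cite{RS5}. The lines on the surfaces
$\varphi(x,y)=\psi(z,w)$ were counted by Caporaso, Harris and
Mazur~\cite{CHM} and by Boissi\`ere and Sarti~\cite{BS}. The centers of stars
generalize Eckardt points; they are studied as \emph{star points}
in~\cite{CC}.

The idea of counting lines by their intersections with a plane section made of
lines is Segre's. He showed that a line \emph{of the first kind} meets at most
$8d-14$ other lines. This gives $N(X)\le d(7d-12)$ if $X$ contains $d$
coplanar lines, all of the first kind. The difficulty lies in the lines of the
second kind, which may meet about $d^2$ other lines. Already for quartics they
caused the gap in~\cite{Segre} that was closed in~\cite{RS}, and all rays of
the two surfaces in Theorem~\ref{th.equality} are of this kind. The
section~$b$ of \S\ref{S.scroll} is a higher order version of Segre's
construction; cf.\ also the rational functions used in~\cite{RS5}.

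\section{Preliminaries}\label{S.prelim}

From now on, $d\ge5$. We write $O(x^n)$ for an expression divisible by~$x^n$.

\subsection{Stars}\label{s.stars}
Let $X=\{f=0\}$ have a star in the plane $\Pi=\{z=0\}$, with center
$P=(0:0:0:1)$. Then
\begin{equation}\label{eq.f}
f=\varphi(x,y)+zF_1(x,y,w)+z^2F_2(x,y,w)+\cdots,
\end{equation}
where $\varphi$ is square free. We identify the rays with the roots
of~$\varphi$. Since $X$ is smooth at~$P$, we can assume that $F_1(0,0,1)=1$.

For a ray~$L$, let $v(L)$ be the number of lines on~$X$ that meet~$L$ and are
not rays. All lines on~$X$ through~$P$ lie in the tangent plane~$\Pi$. Hence,
a line that is not a ray meets exactly one ray, and
\begin{equation}\label{eq.count}
N(X)=d+\sum_Lv(L).
\end{equation}

Given a root~$L$ of~$\varphi$, we can change the coordinates $x,y$ linearly so
that
\[
L=\{x=0\},\qquad \varphi=xy^{d-1}+O(x^3).
\]
Such coordinates are called \emph{adapted} to~$L$. They are unique up to
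rescaling.

\subsection{Transvectants}
The $\sigma$-th \emph{transvectant} of binary forms $A$, $B$ of degrees $d$,
$j$ is
\[
(A,B)_\sigma:=\sum_{i=0}^\sigma(-1)^i\binom\sigma i\,
\partial_x^{\sigma-i}\partial_y^iA\cdot\partial_x^i\partial_y^{\sigma-i}B .
\]
It is a form of degree $d+j-2\sigma$, and a linear change of coordinates only
multiplies it by a nonzero constant. The transvectant of two monomials of
$x$-degrees $\alpha$ and~$\beta$ is a multiple of a monomial of $x$-degree
$\alpha+\beta-\sigma$; it is zero if $\alpha+\beta<\sigma$.

For $A=xy^{d-1}$, only the terms $i=\sigma-1$ and $i=\sigma$ survive. For
$2\le\sigma\le4$, this gives
\begin{equation}\label{eq.monomial}
(xy^{d-1},x^\beta y^{j-\beta})_\sigma=
C\,\beta(\beta-1)\cdots(\beta-\sigma+2)\,(\beta-\beta^*)\,
x^{\beta+1-\sigma}y^{d+j-\beta-\sigma-1},
\end{equation}
where $C\ne0$ depends on $d$ and $\sigma$ only, and
\begin{equation}\label{eq.beta}
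\beta^*:=\sigma-1+\frac{\sigma(j-\sigma+1)}d .
\end{equation}

\begin{definition}\label{def.flat}
Let $\sigma\in\{2,3\}$ and $k\ge0$. A binary form~$a$ is
\emph{$(\sigma,k)$-flat} at a root~$L$ of~$\varphi$ if, in coordinates adapted
to~$L$, it has no monomial of $x$-degree~$\beta$ with
$\sigma-1\le\beta\le\sigma+k-2$.
\end{definition}

\begin{lemma}\label{lem.divisible}
Let $\varphi=xy^{d-1}+O(x^{k+3})$. Then $x^k$ divides $(\varphi,\varphi)_4$.
It also divides $(\varphi,a)_\sigma$ for each form~$a$ that is
$(\sigma,k)$-flat at $\{x=0\}$.
\end{lemma}

\begin{proof}
In both cases, every pair of monomials involved has either
$\alpha+\beta<\sigma$ or $\alpha+\beta\ge\sigma+k$ (with $\sigma=4$ in the
first case).
\end{proof}

\subsection{Platonic forms}\label{s.platonic}
We call a form \emph{Platonic} if it is linearly equivalent to $\varphi_6$
or~$\varphi_{12}$. Let $G\subset\mathrm{SL}_2(\CC)$ be the corresponding
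binary octahedral or icosahedral group. Its orbits on~$\PP^1$ have length
$6$, $8$, $12$, $24$, respectively $12$, $20$, $30$, $60$. The only orbit of
length~$d$ is the set of roots of~$\varphi_d$, see~\cite{Klein}. The zeros of
a semi-invariant of~$G$ form a union of orbits. Hence, for a nonzero
semi-invariant of degree $j>0$,
\begin{equation}\label{eq.orbits}
j\ge d,\qquad\text{and $j\ge2d-4$ if it does not vanish at the roots of
$\varphi_d$}.
\end{equation}
The next statement is classical (cf.~\cite{Klein}); we include a short proof.

\begin{lemma}\label{lem.fourth}
If $\varphi$ is square free of degree $d\ge5$ and $(\varphi,\varphi)_4=0$,
then $\varphi$ is Platonic.
\end{lemma}

\begin{proof}
In adapted coordinates, write
$\varphi=xy^{d-1}+\sum_{\beta\ge3}\gamma_\beta x^\beta y^{d-\beta}$. Since
$\varphi$ is square free, not all $\gamma_\beta$ vanish.
By~\eqref{eq.monomial}, the coefficient of $x^{\beta-3}$ in
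$(\varphi,\varphi)_4$ is
\[
2C\beta(\beta-1)(\beta-2)(\beta-\beta^*)\gamma_\beta+
(\text{a quadratic form in }\gamma_3,\dots,\gamma_{\beta-1}),
\qquad\beta^*=7-\frac{12}d .
\]
Thus, the first nonzero coefficient is $\gamma_{\beta^*}$, so that $d=6$
or~$12$, and this coefficient determines all the others. It can be normalized
by rescaling $x$ and~$y$. Hence, there is at most one solution in each of the
two degrees, up to equivalence. Finally, $\varphi_d$ is a solution: the form
$(\varphi_d,\varphi_d)_4$ is a semi-invariant of degree $4$, respectively
$16$, and this number is not a sum of orbit lengths.
\end{proof}

\section{Osculating scrolls}\label{S.scroll}

In this section, $L\subset X$ is any line along which $X$ is smooth.

\subsection{The index of a line}\label{s.index}
If $L=\{x=z=0\}$, then $f\equiv xA(y,w)+zB(y,w)$ modulo $(x,z)^2$, where $A$
and $B$ are coprime. Hence, the Gauss map, which sends a point $Q\in L$ to the
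plane $T_QX\supset L$, has degree $d-1$. Let $r(Q)$ be the order of its
differential at~$Q$. By the Riemann--Hurwitz formula,
\begin{equation}\label{eq.RH}
\sum_{Q\in L}r(Q)=2d-4 .
\end{equation}

Given $Q\in L$, choose affine coordinates $x,y,z$ centered at~$Q$ so that $L$
is the $y$-axis and $T_QX=\{z=0\}$. Near~$Q$, the surface is a graph
\[
z=g(x,y)=\sum_{i\ge1}g_i(y)x^i,\qquad g_1(0)=0,\quad \ord g_1'=r(Q).
\]
Put $p:=-g_2/g_1'$. If $g_1'(y)\ne0$, then
\[
\ell_y:=\bigl\{\bigl(x,\;y+p(y)x,\;g_1(y)x\bigr)\bigm|x\in\CC\bigr\}
\]
is the only line other than~$L$ that meets~$X$ with multiplicity at least~$3$
at $(0,y,0)$. These lines sweep out the \emph{osculating scroll} of~$X$
along~$L$.

\begin{definition}
Let $n\ge3$ be the intersection multiplicity of $X$ and $\ell_y$ at $(0,y,0)$
for a general~$y$. The \emph{index} of~$L$ is $k=k(L):=n-3$.
\end{definition}

The lines of index~$0$ are Segre's lines of the first kind. We will see that
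the index of a ray is finite. For a line of finite index, write
\begin{equation}\label{eq.b}
g\bigl(x,y+p(y)x\bigr)=g_1(y)x+b(y)x^n+O(x^{n+1}),\qquad b\not\equiv0 .
\end{equation}
Up to a unit, $b(y)$ is the leading coefficient of $f|_{\ell_y}$. For a
general~$y$, the tangent space of~$\ell_y$ projects isomorphically onto the
fiber of the normal bundle $\mathcal N_{L/X}$. This bundle has degree $2-d$
and is generated near~$Q$ by $\partial/\partial x$. Hence, the functions~$b$
are, up to units, the local expressions of one nonzero rational section of
$\OO_L(d)\otimes\mathcal N_{L/X}^{-n}$, and
\begin{equation}\label{eq.degree}
\sum_{Q\in L}\ord_Qb=d+n(d-2).
\end{equation}

Near a general point of~$L$, the scroll is the graph of the function
$S:=xg_1(\eta)$, where $\eta=\eta(x,y)$ is defined by $y=\eta+p(\eta)x$. By
Lagrange's inversion formula,
\begin{equation}\label{eq.Lagrange}
S=\sum_{i\ge1}S_i(y)x^i,\qquad S_1=g_1,\qquad
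S_{i+1}=\frac{(-1)^i}{i!}\bigl(p^ig_1'\bigr)^{(i-1)}\quad(i\ge1).
\end{equation}
Substituting $\eta$ for~$y$ in~\eqref{eq.b}, we obtain the following
identities of meromorphic functions of~$y$:
\begin{equation}\label{eq.contact}
g_i=S_i\quad\text{for $i<n$},\qquad b=g_n-S_n .
\end{equation}
The first of them holds also if $n=\infty$.

\subsection{The local estimate}
Let $\lambda(Q)$ be the number of lines on~$X$, other than~$L$, that pass
through a point $Q\in L$. Put
\[
e_k:=k+2\quad\text{if $k$ is even},\qquad e_k:=k+3\quad\text{if $k$ is odd}.
\]

\begin{lemma}\label{lem.local}
Let $L$ have finite index~$k$. Then, for each point $Q\in L$,
\[
\lambda(Q)\le\ord_Qb+e_k\Bigl\lfloor\frac{r(Q)}{k+1}\Bigr\rfloor .
\]
If $p$ is regular at~$Q$ and $m$ is the order of~$g$ at~$Q$, then also
\begin{equation}\label{eq.regular}
\ord_Qb\ge m-n,\qquad \lambda(Q)\le\ord_Qb+k+2 .
\end{equation}
\end{lemma}

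\begin{proof}
We abbreviate $r:=r(Q)$ and $\lambda:=\lambda(Q)$. Let $\bar g$ be the initial
form of~$g$, of degree $m\le r+2$. The lines on~$X$ through~$Q$ lie in the
plane $z=0$ and give distinct linear factors of~$\bar g$; the line $L$ gives
the factor~$x$. Note also that
\begin{equation}\label{eq.gn}
\ord g_n\ge\max\{0,\,m-n\}.
\end{equation}

\emph{Case 1: $p$ is regular.} By~\eqref{eq.Lagrange}, we have
$\ord S_n\ge r-k-1\ge m-n$. Hence, $\ord b\ge m-n$ and
$\lambda\le m-1\le\ord b+k+2$. This proves~\eqref{eq.regular}, and also the
main inequality if $r\ge k+1$.

Let $r\le k$. The function~$S$ is holomorphic at~$Q$, and its initial form is
a multiple of $x(y-p(0)x)^{r+1}$. This form has degree $r+2<n$, so it equals
$\bar g$ by~\eqref{eq.contact}. Thus, the only candidate for another line
through~$Q$ is~$\ell_0$. The function~$b$ is regular, and $b(0)=0$ if
$\ell_0\subset X$. Therefore, $\lambda\le\ord b$.

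\emph{Case 2: $p$ has a pole of order $t>0$.} Then $p^ig_1'$ has order $r-it$.
The function $S_{k+2}=g_{k+2}$ is regular, and differentiation does not remove
poles. Hence,
\begin{equation}\label{eq.pole}
r\ge(k+1)t,
\end{equation}
and it suffices to show that $\lambda-\ord b\le e_kt$.
By~\eqref{eq.Lagrange} and~\eqref{eq.pole},
\begin{equation}\label{eq.Sn}
\ord S_n\ge r-(k+2)t-k-1\ge-(t+k+1).
\end{equation}

Put $q:=\min\{k+1,\lfloor(r+1)/(t+1)\rfloor\}\ge1$. For $0\le i\le q$, the
function $g_{i+1}=S_{i+1}$ has order exactly $r+1-i(t+1)$. So
$x^{i+1}g_{i+1}$ has order $r+2-it$, which strictly decreases with~$i$. It
follows that $m\le r+2-qt$ and that $x^{q+1}$ divides~$\bar g$. Thus,
\begin{equation}\label{eq.lambda}
\lambda\le m-q-1\le r+1-q(t+1).
\end{equation}

If $q=k+1$, then \eqref{eq.gn}, \eqref{eq.Sn} and~\eqref{eq.lambda} give
$\lambda\le\ord g_n+1$ and $\lambda\le\ord S_n+t+1$. Hence,
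$\lambda-\ord b\le t+1\le e_kt$.

If $q\le k$, then $k\ge1$ and the right hand side of~\eqref{eq.lambda} is the
remainder of $r+1$ modulo $t+1$. Hence, $\lambda\le t$ and,
by~\eqref{eq.gn} and~\eqref{eq.Sn},
\[
\lambda-\ord b\le2t+k+1 .
\]
For $t\ge2$, this is at most $(k+2)t$. For $t=1$, it equals $k+3$. This value
can only be attained if $r=k+1$ and $r+1$ is odd, in which case $k$ is odd.
\end{proof}

\begin{remark}
Summing over $Q\in L$, we see that $L$ meets at most
$d+n(d-2)+e_k\lfloor(2d-4)/(k+1)\rfloor$ other lines. For $k=0$, this is
Segre's bound $8d-14$. The proof is valid for quartics as well; for $d=4$ and
$k=1$, it gives the bound $20$ of~\cite{RS}.
\end{remark}

\section{The rays of a star}\label{S.rays}

We return to the setting of \S\ref{s.stars} and put
\[
\kappa:=\sum_Lk(L),
\]
the summation running over the $d$ rays.

\subsection{Lines that meet a ray}

\begin{proposition}\label{prop.ray}
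Let $L$ be a ray of index~$k$. Then $\varphi=xy^{d-1}+O(x^{k+3})$ in
coordinates adapted to~$L$; in particular, $k\le d-3$. Furthermore,
\begin{equation}\label{eq.v}
v(L)\le(k+3)(d-1)+e_k\Bigl\lfloor\frac{d-2}{k+1}\Bigr\rfloor
\le5d-7+k(d-1).
\end{equation}
\end{proposition}

\begin{proof}
We apply \S\ref{s.index} at the center~$P$, in the chart $w=1$. The initial
form of~$g$ is $-\varphi$. Hence, $m=d$, $r(P)=d-2$, and $\ord g_2\ge d-1$, so
that $p$ is regular and $p(0)=0$. The initial form of~$S$ is then
$-xy^{d-1}$, and the first statement follows from~\eqref{eq.contact}. As
$\varphi$ is square free, it implies $k+3\le d$.

By~\eqref{eq.regular}, we have $\ord_Pb\ge d-n$. Thus, \eqref{eq.degree}
and~\eqref{eq.RH} give
\begin{equation}\label{eq.budget}
\sum_{Q\ne P}\ord_Qb\le n(d-1),\qquad\sum_{Q\ne P}r(Q)=d-2 .
\end{equation}
Since $v(L)=\sum_{Q\ne P}\lambda(Q)$, the first inequality in~\eqref{eq.v}
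follows from Lemma~\ref{lem.local}. The second one holds because
$e_k\le2(k+1)$.
\end{proof}

In view of~\eqref{eq.count}, we arrive at the estimate
\begin{equation}\label{eq.kappa}
N(X)\le5d^2-6d+(d-1)\kappa .
\end{equation}
It can be improved in the following special case.

\begin{proposition}\label{prop.split}
Let $f=\varphi(x,y)+zw^{d-1}+O(z^3)$, and let $L$ be a ray of index~$k$. Then
\[
v(L)\le(k+3)d-1 .
\]
If the equality holds, then $\lambda(Q)=\ord_Qb+k+2$ at the point
$Q:=L\cap\{w=0\}$.
\end{proposition}

\begin{proof}
In adapted coordinates, $f\equiv xy^{d-1}+zw^{d-1}$ modulo $(x,z)^3$. Hence,
the Gauss map of~$L$ is ramified at $P$ and~$Q$ only, and $\lambda\le\ord b$
at all other points. Near~$Q$, in the chart $y=1$, the surface is the graph
$x=-zw^{d-1}+O(z^3)$. So $p=0$ there, and~\eqref{eq.regular} applies.
By~\eqref{eq.budget}, we get $v(L)\le(k+3)(d-1)+k+2$.
\end{proof}

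\subsection{A normal form}\label{s.normal}
Expand the first two coefficients in~\eqref{eq.f} as
\[
F_s=\sum_{j=0}^{d-s}a_{s,j}(x,y)\,w^{d-s-j},\qquad s=1,2,\quad a_{1,0}=1 .
\]
We make three changes of coordinates, in this order.
\begin{itemize}
\item Adding a linear form in $x,y$ to~$w$, we achieve $a_{1,1}=0$.
\item Adding multiples of~$z$ to $x$ and~$y$ changes $F_1$ by an arbitrary
element of the span $\langle\varphi_x,\varphi_y\rangle$ of the partial
derivatives. Thus, we can assume that either $a_{1,d-1}=0$ or
$a_{1,d-1}\notin\langle\varphi_x,\varphi_y\rangle$.
\item Adding a multiple of~$z$ to~$w$ does not change~$F_1$, and we achieve
$a_{2,0}=0$.
\end{itemize}
If now $f\ne\varphi+zw^{d-1}+O(z^3)$, let $(s,j)\ne(1,0)$ be the
lexicographically smallest pair with $a_{s,j}\ne0$. We call $a:=a_{s,j}$ the
\emph{deviation} of the star and put $\sigma:=4-s$. By the normalization,
\begin{equation}\label{eq.range}
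\sigma\in\{2,3\},\qquad\sigma-1\le j=\deg a\le d+\sigma-4,\qquad
a\notin\langle\varphi_x,\varphi_y\rangle .
\end{equation}

\begin{lemma}\label{lem.deviation}
The deviation is $(\sigma,k(L))$-flat at each ray~$L$.
\end{lemma}

\begin{proof}
We work at~$P$, in coordinates adapted to~$L$ and in the chart $w=1$. Assign
the weights $1,1,d$ to $x,y,z$ and put $\omega:=sd+j$, so that
$d<\omega<3d$. All terms of $f-\varphi-z-az^s$ have weight greater
than~$\omega$. Hence,
\[
g=-\varphi-a(-\varphi)^s+(\text{terms of degree}>\omega).
\]
As $\varphi$ has no monomial of $x$-degree~$2$, we get $\ord g_2\ge\omega-2$
and $\ord p\ge\omega-d$. By~\eqref{eq.Lagrange}, for $i\ge2$ the function
$x^{i+1}S_{i+1}$ has order at least $d+i(\omega-d)>\omega$.
By~\eqref{eq.contact}, the form $a\varphi^s$ therefore has no monomials of
$x$-degree $3,\dots,k+2$.

On the other hand, $\varphi^s=x^sy^{s(d-1)}+O(x^{k+3})$ by
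Proposition~\ref{prop.ray}. So $a$ has no monomials of $x$-degree
$3-s,\dots,k+2-s$, as stated.
\end{proof}

\section{Platonic stars}\label{S.platonic}

In this section $\varphi$ is Platonic, and we put
\[
c:=4-12/d,\qquad\text{that is, $c=2$ for $d=6$ and $c=3$ for $d=12$.}
\]
The group~$G$ is transitive on the roots. Hence, $\varphi$ takes the
form~\eqref{eq.platonic} in suitable coordinates adapted to any given root.
By Proposition~\ref{prop.ray}, each ray has index $k\le c$, and the bounds for
$v(L)$ are as follows:
\begin{equation}\label{eq.table}
\begin{array}{l|cccc}
&k=0&k=1&k=2&k=3\\\hline
d=6&23&28&29&\\
d=12&53&64&67&78
\end{array}
\end{equation}

\begin{lemma}\label{lem.platonic}
Let $\sigma$ and a binary form~$a$ satisfy~\eqref{eq.range}. Then:
\begin{enumerate}
\item\label{i.all} there is a root of~$\varphi$ at which $a$ is not
$(\sigma,c)$-flat;
\item\label{i.four} if $d=12$ and $(\varphi,a)_\sigma=0$, then $a$ is
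$(\sigma,c)$-flat at no more than four roots.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the space of forms~$B$ of degree~$j$ with $(\varphi,B)_\sigma=0$;
it is a representation of~$G$. It contains every form of degree~$j$ that is
$(\sigma,c)$-flat at all roots. Indeed, by Lemma~\ref{lem.divisible}, the
transvectant of such a form has at least $cd=4d-12$ zeros, while its degree is
at most $2d-6$. Hence, in both statements we can assume that $a\in K$. Also,
if $(\sigma,j)=(3,d-1)$, then $K\supset\langle\varphi_x,\varphi_y\rangle$,
since the elements of this span are $(3,c)$-flat at all roots.

By~\eqref{eq.monomial}, the order of a nonzero element of~$K$ at a root is one
of the numbers $0,\dots,\sigma-2,\beta^*$. Hence, $\dim K\le\sigma$.
By~\eqref{eq.orbits}, the representation~$K$ has no one-dimensional summand.
Thus, $K$ is irreducible, of dimension $2$ or~$3$.

Assume that the order $\beta^*$ does not occur at some root, hence at any
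root. Then $\sigma=3$, $\dim K=2$, and at each root the orders are $0$
and~$1$. The Jacobian of a basis of~$K$ is then a semi-invariant of degree
$2j-2>0$ that does not vanish at the roots. By~\eqref{eq.orbits}
and~\eqref{eq.range}, we get $j=d-1$. So
$K=\langle\varphi_x,\varphi_y\rangle$, contradicting~\eqref{eq.range}.

Thus, $\beta^*$ is an integer, and for each root~$L$ the coefficient of
$x^{\beta^*}y^{j-\beta^*}$ in adapted coordinates is a nonzero linear
functional~$\mu_L$ on~$K$. It is defined up to a factor, and the points
$[\mu_L]\in\PP(K^*)$ depend on~$L$ equivariantly. By~\eqref{eq.beta}
and~\eqref{eq.range},
\[
\sigma-1\le\beta^*\le\sigma-1+\sigma c/4<\sigma-1+c .
\]
Hence, $\mu_L(a)=0$ whenever $a$ is $(\sigma,c)$-flat at~$L$. The common
kernel of all $\mu_L$ is a proper invariant subspace of~$K$, so it is zero.
This proves~\eqref{i.all}.

Let $d=12$. Then $G/\{\pm1\}\cong A_5$ acts faithfully on $\PP(K^*)$, and
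each point $[\mu_L]$ is fixed by an element of order~$5$. If $\dim K=2$, the
twelve points $[\mu_L]$ are distinct, and at most one $\mu_L$ vanishes on~$a$.

If $\dim K=3$, then $A_5$ acts on~$K^*$ as the rotation group of an
icosahedron. A rotation of order~$5$ has three fixed points in $\PP(K^*)$: its
axis and two points of the invariant conic. So the points $[\mu_L]$ are either
twelve distinct points of this conic, or the six vertex axes of the
icosahedron, each taken twice. No three of these axes are coplanar. In both
cases, the line $\{\mu(a)=0\}$ contains $[\mu_L]$ for at most four roots~$L$.
\end{proof}

\begin{proposition}\label{prop.platonic}
Let $\varphi$ be Platonic and let $f$ be normalized as in \S\ref{s.normal}. If
$N(X)\ge d(7d-12)$, then $f=\varphi+zw^{d-1}+O(z^3)$.
\end{proposition}

\begin{proof}
Otherwise, consider the deviation~$a$. If $(\varphi,a)_\sigma\ne0$, then
Lemmas~\ref{lem.deviation} and~\ref{lem.divisible} give
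$\kappa\le d+j-2\sigma\le2d-6$. By~\eqref{eq.kappa},
\[
N(X)\le7d^2-14d+6<d(7d-12).
\]
Let $(\varphi,a)_\sigma=0$. By Lemmas~\ref{lem.deviation}
and~\ref{lem.platonic}, there are at most five rays of index~$c$ if $d=6$, and
at most four if $d=12$. Then \eqref{eq.count} and~\eqref{eq.table} give,
respectively,
\[
N(X)\le6+5\cdot29+28=179,\qquad N(X)\le12+4\cdot78+8\cdot67=860 .
\]
Both numbers are less than $d(7d-12)$.
\end{proof}

\section{Proofs}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Assume that $\varphi$ is not Platonic, as is always the case if $d\ne6,12$. By
Lemma~\ref{lem.fourth}, the transvectant $(\varphi,\varphi)_4$ is a nonzero
form of degree $2d-8$. By Proposition~\ref{prop.ray} and
Lemma~\ref{lem.divisible}, it vanishes to order at least $k(L)$ at each
ray~$L$. Hence, $\kappa\le2d-8$, and~\eqref{eq.kappa} gives
\[
N(X)\le5d^2-6d+(d-1)(2d-8)=7d^2-16d+8<d(7d-12).
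\]

Now, let $\varphi$ be Platonic. By Proposition~\ref{prop.platonic}, we can
assume that $f$ is as in Proposition~\ref{prop.split}. Then each ray has
$v(L)\le(c+3)d-1=7d-13$, and~\eqref{eq.count} gives $N(X)\le d(7d-12)$. \qed

\subsection{Proof of Theorem~\ref{th.equality}}\label{proof.equality}
Let $\varphi$ and $\psi$ be square free of degree~$d$. By~\cite{CHM,BS}, the
smooth surface $\varphi(x,y)+\psi(z,w)=0$ has exactly $d^2+d\alpha$ lines,
where $\alpha$ is the number of M\"obius transformations that take the roots
of~$\varphi$ to those of~$\psi$. Each root of~$\psi$ gives a star. For the two
surfaces in the statement, $\alpha=24$ and~$60$, so they have $180$ and $864$
lines.

Conversely, let $N(X)=d(7d-12)$. By \S\ref{proof.main}, the form $\varphi$ is
Platonic, we can assume that $f=\varphi+zw^{d-1}+O(z^3)$, and each ray has
\[
k(L)=c,\qquad v(L)=nd-1,\qquad\text{where }n:=c+3 .
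\]
It suffices to show that $f=\varphi(x,y)+\psi(z,w)$ with $\psi$ square free.
Indeed, $N(X)>d^2$ then forces $\alpha>0$, so that $\psi$ is equivalent
to~$\varphi$.

Fix a ray~$L$ and adapted coordinates in which $\varphi=\varphi_d$. Write
$f=\sum f_i$, where $f_i$ has degree~$i$ in $x,z$ and degree $d-i$ in $y,w$.
Then $f_1=xy^{d-1}+zw^{d-1}$ and $f_2=0$. Let
$E:=\{f_1=0\}\subset\PP^1\times\PP^1$; this curve is irreducible, of bidegree
$(1,d-1)$. Since $f_2=0$, the lines of the osculating scroll are those joining
the points $(0:y:0:w)$ and $(x:0:z:0)$ with $((x:z),(y:w))\in E$. The
coefficients of the restriction of~$f$ to such a line are the values of
the~$f_i$.

\emph{Step 1.} For $2\le i<n$, the form $f_i$ vanishes on~$E$. Its degree in
$y,w$ is less than $d-1$, so $f_i=0$. Since $\varphi=xy^{d-1}+O(x^n)$, it
follows that $x$ divides the coefficient $F_s$ in~\eqref{eq.f} for
$2\le s<n$. This holds for each of the $d$ rays, whereas $\deg F_s<d$. Hence,
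\[
f=\varphi+zw^{d-1}+z^nF,\qquad\deg F=d-n .
\]

\emph{Step 2.} Let $Q:=L\cap\{w=0\}$. As $\lambda(Q)\le d-1$, at least
$(n-1)d$ lines on~$X$ meet~$L$ away from $P$ and~$Q$. They belong to the
osculating scroll. So they give distinct points of~$E$, with $z\ne0$, at which
all the $f_i$ vanish.

Let $n<i\le\min\{d,n+c\}$; that is, $i=6$ for $d=6$, and $i=7,8,9$ for $d=12$.
By~\eqref{eq.platonic}, the form $\varphi$ does not contribute to~$f_i$.
Hence, $f_i=z^nh_i$, where $h_i$ has bidegree $(i-n,d-i)$. If $h_i\ne0$, it
has at most
\[
(i-n)(d-1)+d-i
\]
zeros on~$E$. This number is $5<24$ for $d=6$, and at most $36<60$ for $d=12$.
Therefore, $h_i=0$.

Now, expand $F(x,y,0,w)=\sum_ja_j(x,y)w^{d-n-j}$. We have just shown that each
$a_j$ is $(2,c)$-flat at every ray. By
Lemma~\ref{lem.platonic}\eqref{i.all}, this gives $a_j=0$ for $j\ge1$.

\emph{Step 3.} It follows that $f_n=\gamma x^ny^{d-n}+a_0z^nw^{d-n}$ for a
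constant~$\gamma$. Near~$Q$, the function~$b$ is obtained, up to a unit, by
substituting $y=z=1$ and $x=-w^{d-1}$ into~$f_n$. Hence, $\ord_Qb\ge d-n$. By
the equality case of Proposition~\ref{prop.split},
\[
\lambda(Q)=\ord_Qb+n-1\ge d-1 .
\]
Thus, the tangent plane $T_QX=\{x=0\}$ cuts~$X$ in $d$ distinct lines
through~$Q$. In other words, $f(0,y,z,w)$ does not depend on~$y$; it equals
$\psi(z,w):=f(0,0,z,w)$, and this form is square free.

So $f-\psi$ is divisible by each linear factor of~$\varphi$, and hence it is a
constant multiple of~$\varphi$. Putting $z=0$, we conclude that
$f=\varphi+\psi$. \qed

\subsection{Proof of Addendum~\ref{add.generic}}\label{proof.add}
In case~(2), the gradient of~$f$ along the plane $z=0$ is
$(\varphi_x,\varphi_y,w^{d-1},0)\ne0$, so this plane cuts out a star. In both
cases, Proposition~\ref{prop.ray} and Lemma~\ref{lem.divisible} show that all
rays have index~$0$. Statement~(1) now follows from~\eqref{eq.kappa}, and the
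bound in~(2) from Proposition~\ref{prop.split} and~\eqref{eq.count}.

For the Fermat surface, $\varphi=x^d+y^d$, and $(\varphi,\varphi)_4$ is a
nonzero multiple of $(xy)^{d-4}$. In coordinates $z,w$ adapted to a root of
the second binary summand, the equation takes the form in~(2). This surface
has $3d^2$ lines. \qed

\end{document}
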